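# A counting proof of the three-measure theorem for Kan endomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Núñez-Madariaga, Ramírez and Vásquez proved that a Kan-like map has exactly three ergodic lifts of each base measure with Hölder Jacobian and negative boundary exponents. Two lifts lie on the boundary and have intermingled basins. The third has positive central exponent, is a limit of interior periodic measures, and has full support when the map is $C^2$. We give a short elementary proof. A union bound replaces the invariance principle, one coboundary gives uniqueness and periodic approximation, and full support is proved directly. Partial hyperbolicity is not needed.

## 1. The theorem

Let $I=[0,1]$ and $M=\mathbb T^d\times I$. Let $E$ be a $C^1$ map of $\mathbb T^d$ that expands some Riemannian metric by at least $\lambda>1$. Consider
$$K(\theta,t)=(E\theta,\varphi_\theta(t)),\qquad K^n(\theta,t)=(E^n\theta,\varphi^n_\theta(t)),$$
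under the following assumptions.

**(H1)** Each $\varphi_\theta$ is an increasing $C^1$ diffeomorphism of $I$, the function $\ell(\theta,t)=\log\varphi_\theta'(t)$ is continuous on $M$, and $|\varphi_\theta(t)-\varphi_\omega(t)|\le L\operatorname{dist}(\theta,\omega)^\alpha$ for some $L,\alpha>0$.

**(H2)** $E$ has fixed points $p,q$ with $\varphi_p(t)<t<\varphi_q(t)$ for $0<t<1$. The points $0$ and $1$ are hyperbolic for both $\varphi_p$ and $\varphi_q$.

Every $C^1$ Kan-like map in the sense of [NRV] satisfies (H1) and (H2).

Fix an ergodic $E$-invariant probability $\nu$, and put $m=\nu\times\mathrm{Leb}$ and $\mu_j=\nu\times\delta_j$ for $j=0,1$. A *lift* is a $K$-invariant probability that projects to $\nu$. A measure is *interior* if it gives no mass to $\partial M$. The *central exponent* of $\eta$ is $\chi(\eta)=\int\ell\,d\eta$. Its *basin* $\mathcal B(\eta)$ is the set of points whose empirical measures converge to $\eta$. The stable set of $(\theta,j)$ in its fibre is
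$$W_j(\theta)=\{t:\varphi^n_\theta(t)\to j\text{ exponentially fast}\}.$$

A *Jacobian* of $\nu$ is a function $J$ with $\nu(EA)=\int_AJ\,d\nu$ for every Borel set $A$ on which $E$ is injective. One exists exactly when $E$ maps null sets to null sets. It has *bounded distortion* if there are $D,r_0>0$ such that the Jacobians $J_n$ of $E^n$ satisfy $J_n(\theta)\le DJ_n(\omega)$ whenever $\operatorname{dist}(E^i\theta,E^i\omega)\le r_0$ for $0\le i\le n$. Hölder Jacobians have bounded distortion.

**Theorem.** *Assume* (H1), (H2), $\chi(\mu_0)<0$ *and* $\chi(\mu_1)<0$.

**(a)** *The measures $\mu_0,\mu_1$ are ergodic lifts, and their basins have positive $m$-measure.*

**(b)** *If $\nu$ has a Jacobian, each of these basins meets every nonempty open set in positive $m$-measure.*

*If the Jacobian has bounded distortion, then also:*

**(c)** *$m(\mathcal B(\mu_0)\cup\mathcal B(\mu_1))=1$.*

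**(d)** *There is a Borel function $\sigma:\mathbb T^d\to I$, continuous at no point, such that $W_0(\theta)=[0,\sigma(\theta))$ and $W_1(\theta)=(\sigma(\theta),1]$ for $\nu$-a.e. $\theta$.*

**(e)** *There are exactly three ergodic lifts: $\mu_0$, $\mu_1$ and $\mu=(\mathrm{id},\sigma)_*\nu$.*

**(f)** *$\chi(\mu)>0$, and $\mu$ is a weak\* limit of measures on interior periodic orbits. If $\ell$ is Hölder, in particular if $K$ is $C^2$, then $\operatorname{supp}\mu=M$.*

When $\nu$ is the measure of maximal entropy of $E$, these three lifts are exactly the ergodic measures of maximal entropy of $K$ (Section 6).

### Relation to the original statement

This is the main theorem of [NRV], with the same labels (a)–(f). We drop the domination hypothesis [K2] of that paper. We also weaken "Hölder Jacobian" to "bounded distortion" in (d)–(f), and "$C^2$" to "$\ell$ Hölder" in (f).

Two hypotheses that are used in the proofs of [NRV] have to be made explicit.

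* Item (b) is printed there assuming only $\operatorname{supp}\nu=\mathbb T^d$. **In that form it is false**, as Section 7 shows. The proof in [NRV] tacitly uses that $E$ maps null sets to null sets, which is our hypothesis in (b).
* [NRV] also asserts that no lift other than $\mu_0,\mu_1$ has negative exponent, and proves this for ergodic lifts under bounded distortion. That statement is contained in (e) and (f). It fails for general ergodic $\nu$, again by Section 7.

### Earlier proofs

Kan [Kan] discovered the intermingled basins; see also [BDV, §11.1]. Bonifant and Milnor [BM] obtained the separating graph and its measure for fibre maps with negative Schwarzian derivative; see also [Ke]. Gharaei and Homburg [GH] treat independent random compositions of two maps, using relative entropy for the sign of the exponent.

The only proof of the general theorem that I know is that of [NRV]. It proves (c) with Pesin stable manifolds, density points, a covering lemma and a compactness argument for graphs. It obtains $\chi(\mu)>0$ from the Avila–Viana invariance principle [AV], which requires holonomies, local product structure and a comparison of disintegrations on the inverse limit. It obtains full support from the transitivity theorem of Gan and Shi [GS], whose extension to $\mathbb T^d$ is sketched. The method of [GS] has since been developed for diffeomorphisms in [LSX].

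### What is new

We use none of those tools, and we reverse the order of the argument. We first show that *every interior lift has positive exponent*. For a fixed initial height, many visits to the middle of the cylinder are exponentially unlikely. A nonpositive exponent would allow typical orbits to be followed from subexponentially many initial heights, and a union bound rules this out. Items (c), (d), (e) and the periodic approximation then follow quickly from a single coboundary.

### Standard facts

We use Birkhoff's theorem, Poincaré recurrence, ergodic decomposition, the existence of natural extensions, and the following textbook facts about $E$.

**(E1)** Local inverse branches of $E$ contract by $\lambda^{-1}$. Every nonempty open set has an iterate equal to $\mathbb T^d$. Measures on periodic orbits are dense among invariant probabilities [VO, Ch. 11].

In particular, the iterated preimages of any point are dense, and a measure with a Jacobian has full support.

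**(E2)** For every small $\gamma>0$ there are finitely many disjoint nonempty open sets $R$ of diameter at most $\gamma$, called *rectangles*, such that $E(R)\supset R'$ whenever $E(R)$ meets $R'$. Their union $O$ is dense and satisfies $E^{-1}O\subset O$. These are the interiors of the elements of a Markov partition [PU, §4.5].

**(E3)** $E$ is topologically conjugate to a linear expanding map [Sh]. Hence it fixes no nonzero class in $H^1(\mathbb T^d;\mathbb Z)$.

## 2. The two basins

By uniform continuity of $\ell$, for each $\varepsilon>0$ there is $r(\varepsilon)>0$ such that
$$|\varphi_\theta(u)-\varphi_\theta(v)|\le e^{\ell(\theta,t)+\varepsilon}|u-v|\qquad\text{if }|u-t|,\,|v-t|\le r(\varepsilon).\tag{1}$$
The following consequence is classical; compare [Kan, BM].

**Lemma 1.** *Suppose the Birkhoff averages of $\ell$ at $(\theta,t)$ converge to $\chi$, and let $\kappa>\chi$. There are $C,r>0$ such that, for all $s$ and $n$, if $Ce^{\kappa k}|s-t|\le r$ for all $0\le k<n$, then*
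$$|\varphi^n_\theta(s)-\varphi^n_\theta(t)|\le Ce^{\kappa n}|s-t|.$$

*Proof.* Take $\varepsilon=(\kappa-\chi)/2$ and $r=r(\varepsilon)$. Choose $C$ so that $P_k:=\exp\sum_{i<k}(\ell(K^i(\theta,t))+\varepsilon)\le Ce^{\kappa k}$ for all $k\ge0$. Induction with (1) gives $|\varphi^k_\theta(s)-\varphi^k_\theta(t)|\le P_k|s-t|$ for $k\le n$. ∎

By monotonicity, $W_0(\theta)$ and $W_1(\theta)$ are disjoint intervals containing $0$ and $1$ respectively. Put $\sigma_0=\sup W_0$ and $\sigma_1=\inf W_1$. These functions are Borel and satisfy
$$\sigma_j(E\theta)=\varphi_\theta(\sigma_j(\theta))\quad\text{for every }\theta.$$
Lemma 1, applied at $t=j$ with $\chi(\mu_j)<\kappa<0$, gives $0<\sigma_0\le\sigma_1<1$ almost everywhere. If $\theta\in\mathcal B(\nu)$, then $\{\theta\}\times W_j(\theta)\subset\mathcal B(\mu_j)$. Since $(K,\mu_j)$ is a copy of $(E,\nu)$, this proves **(a)**.

The function $\varphi_\theta(t)/t=\int_0^1\varphi_\theta'(ut)\,du$ is continuous and positive on $M$. By (H2) it is less than $1$ on $\{p\}\times[0,1)$. So for each $b<1$ there are a small ball $V$ around $p$ and $\rho<1$ with
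$$\varphi_\theta(t)\le\rho t\qquad\text{on }V\times[0,b].\tag{2}$$
Let $h:V\to V$ be the inverse branch of $E$ that fixes $p$.

**Lemma 2.** *Suppose $\nu$ has a Jacobian. For $j=0,1$, the support $S$ of $(\mathrm{id},\sigma_j)_*\nu$ satisfies $K^{-1}S=S$ and contains $\partial M$.*

*Proof.* The measure is invariant, so $KS\subset S$. Let $U=M\setminus S$. The set $N=\{\theta:(\theta,\sigma_j(\theta))\in U\}$ is null. The fibre maps are injective, so $(\omega,\sigma_j(\omega))\in KU$ implies $\omega\in EN$, and $EN$ is null too. As $KU$ is open, $KU\subset U$. Thus $K^{-1}S=S$.

Fix $b<1$. The set $S$ contains an interior point and all its iterated preimages, so it contains some $(\theta,t)\in V\times(0,1)$. Let $(h^n\theta,t_n)\in S$ be the successive preimages of this point along $h$. If $t_n\le b$, then $t\le\rho^n$ by (2). Hence $t_n>b$ for large $n$, and $S$ meets $\{p\}\times[b,1]$.

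Letting $b\to1$ gives $(p,1)\in S$. The iterated preimages of this point are dense in $\mathbb T^d\times\{1\}$, so this torus lies in $S$. The symmetric argument at $q$ gives $\mathbb T^d\times\{0\}\subset S$. ∎

Consider an open box $U\times(t',t'')$ with $0<t'<t''<1$. By Lemma 2, both $U\cap\{\sigma_0>t''\}$ and $U\cap\{\sigma_1<t'\}$ have positive $\nu$-measure. This proves **(b)**.

## 3. Interior lifts have positive exponent

In Sections 3–5, the Jacobian has bounded distortion.

Take rectangles as in (E2), with $\gamma\le r_0$ small. By ergodicity and full support, $\nu(O)=1$. An *$n$-cylinder* is a nonempty set $Q=\bigcap_{i=0}^nE^{-i}R_i$, where each $R_i$ is a rectangle. The $n$-cylinders form a refining sequence of partitions mod $0$. The map $E^n$ sends $Q$ bijectively onto $R_n$, and $\operatorname{diam}E^iQ\le\gamma\lambda^{i-n}$ for $0\le i\le n$.

Since $\int_QJ_n\,d\nu\le1$, bounded distortion gives $J_n\le D/\nu(Q)$ on $Q$. Hence, for every Borel set $A$,
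$$\nu(Q\cap E^{-n}A)\ge D^{-1}\nu(Q)\,\nu(A\cap R_n).\tag{3}$$

Fix $0<\delta<1/2$. Call a time $n\ge0$ *central* for $(\theta,s)$ if $\varphi^n_\omega(s)\in[\delta,1-\delta]$ for **every** $\omega$ in the $n$-cylinder of $\theta$. Let $N_s(\theta)$ be the total number of central times. The next lemma is the usual geometric bound on the number of visits of a transient Markov chain.

**Lemma 3.** *There are $C_0,c>0$ such that $\nu\{N_s\ge k\}\le C_0e^{-ck}$ for all $s\in I$ and $k\ge0$.*

*Proof.* The sets
$$A_T=\{\theta:\varphi^i_\theta(1-\delta)<\delta\text{ for all }i\ge T\}$$
increase with $T$, and their union contains $\{\sigma_0>1-\delta\}$. By Lemma 2, we can fix $T\ge1$ such that $\xi:=D^{-1}\min_R\nu(A_T\cap R)>0$.

Fix $s$ and an integer $k\ge1$. The set of $\theta$ whose $k$-th central time equals $n$ is a union of $n$-cylinders $Q$. If $\theta\in Q\cap E^{-n}A_T$, monotonicity gives $\varphi_\theta^{n+i}(s)<\delta$ for all $i\ge T$, so $N_s(\theta)<k+T$. Summing (3) over these $Q$ and over $n$ yields
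$$\nu\{N_s\ge k+T\}\le(1-\xi)\,\nu\{N_s\ge k\}.$$
Iterating this inequality proves the lemma. ∎

**Proposition 4.** *Every interior lift $\eta$ satisfies $\chi(\eta)>0$.*

*Proof.* Almost every ergodic component of $\eta$ is an interior lift, so we may assume that $\eta$ is ergodic. Suppose $\chi(\eta)\le0$. Let $x_k=(\theta_k,t_k)$, $k\in\mathbb Z$, be a random two-sided orbit distributed according to the natural extension of $\eta$. This sequence is stationary and ergodic, and $\theta_0$ has law $\nu$.

*Step 1: most times are good.* Fix $\varepsilon>0$ with $\zeta:=e^{2\varepsilon}\lambda^{-\alpha}<1$. Call $k$ *good* if $t_k\in[2\delta,1-2\delta]$ and
$$\sum_{l=i}^{j-1}\ell(x_l)\le B+\varepsilon(k-i)\qquad\text{for all }i\le j\le k.\tag{4}$$
For $k=0$, Birkhoff's theorem in backward time shows that the sum is almost surely $(j-i)\chi(\eta)+o(|i|)$ as $i\to-\infty$, uniformly in $j$. We can therefore fix $B$ large and $\delta$ small so that time $0$ is good with probability greater than $1/2$. Then almost surely, for all large $n$, at least $n/2$ of the times in $[0,n)$ are good.

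Put $r=\frac12\min(\delta,r(\varepsilon))$, and choose the rectangles so small that $L\gamma^\alpha e^B/(1-\zeta)\le r$. This fixes the constants $C_0,c$ of Lemma 3.

*Step 2: if $k\ge0$ is good and $|\varphi^j_{\theta_0}(s)-t_j|\le r$ for $0\le j\le k$, then $k$ is central for $(\theta_0,s)$.*

Let $\omega$ lie in the $k$-cylinder of $\theta_0$, and put $\Delta_j=|\varphi^j_\omega(s)-\varphi^j_{\theta_0}(s)|$. Then $\Delta_0=0$. If $j<k$ and $\Delta_j\le r$, then (1) and (H1) give
$$\Delta_{j+1}\le e^{\ell(x_j)+\varepsilon}\Delta_j+L\gamma^\alpha\lambda^{-\alpha(k-j)}.$$
By induction and (4), for all $j\le k$,
$$\Delta_j\le L\gamma^\alpha\sum_{i=0}^{j-1}\lambda^{-\alpha(k-i)}\exp\sum_{l=i+1}^{j-1}(\ell(x_l)+\varepsilon)\le L\gamma^\alpha e^B\sum_{i=0}^{j-1}\zeta^{k-i}\le r.$$
So $|\varphi^k_\omega(s)-t_k|\le2r\le\delta$, and $\varphi^k_\omega(s)\in[\delta,1-\delta]$.

*Step 3: the union bound.* Let $\beta=c/4$, and let $G_n\subset I$ be an $e^{-\beta n}$-dense set of at most $2e^{\beta n}$ points. Apply Lemma 1 with $\kappa=\beta/2$. Almost surely, for all large $n$, a point $s\in G_n$ nearest to $t_0$ satisfies $|\varphi^j_{\theta_0}(s)-t_j|\le r$ for all $0\le j\le n$. By Steps 1 and 2, almost surely
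$$\max_{s\in G_n}N_s(\theta_0)\ge n/2\qquad\text{for all large }n.$$
But by Lemma 3, the probability of this inequality at time $n$ is at most $2C_0e^{\beta n-cn/2}$, which tends to $0$. This is a contradiction. ∎

## 4. The graph, uniqueness and periodic orbits

The function
$$\Psi(\theta,t)=\log\frac{\varphi_\theta(t)\,(1-\varphi_\theta(t))}{t\,(1-t)}$$
extends continuously to $M$, with $\Psi=\ell$ on $\partial M$. In the interior, $\Psi=\psi\circ K-\psi$, where $\psi(\theta,t)=\log(t(1-t))$.

**Lemma 5.** *Every interior $K$-invariant probability $\eta$ has $\int\Psi\,d\eta=0$. Conversely, a lift with $\int\Psi\,d\eta=0$ is interior.*

*Proof.* In the interior, the Birkhoff sums of $\Psi$ equal $\psi\circ K^n-\psi$. By recurrence, they are bounded along a subsequence at almost every point. So the Birkhoff limit is $0$, which proves the first claim.

Let $\eta$ be a lift. Its restriction to $\mathbb T^d\times\{j\}$ projects to an invariant measure bounded by $\nu$. By ergodicity, that restriction is $c_j\mu_j$ for some $c_j\ge0$. The first claim gives $\int\Psi\,d\eta=c_0\chi(\mu_0)+c_1\chi(\mu_1)$, which vanishes only if $c_0=c_1=0$. ∎

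**Proof of (c) and (d).** Almost every $\theta$ lies in $\mathcal B(\nu)$ and, by recurrence, admits $\delta>0$ such that
$$[\sigma_0(E^n\theta),\sigma_1(E^n\theta)]\subset[\delta,1-\delta]\quad\text{for $n=0$ and infinitely many }n.\tag{5}$$
Suppose $w=\sigma_1(\theta)-\sigma_0(\theta)>0$ for such a $\theta$. The mean value theorem gives $s_n\in[\sigma_0(\theta),\sigma_1(\theta)]$ with $(\varphi_\theta^n)'(s_n)\le1/w$. For $n\ge1$ as in (5), the measures $\eta_n=\frac1n\sum_{k<n}\delta_{K^k(\theta,s_n)}$ satisfy
$$\int\ell\,d\eta_n\le\frac{\log(1/w)}{n},\qquad\int\Psi\,d\eta_n=O(1/n).$$
Any accumulation point is a lift with $\chi\le0$, and it is interior by Lemma 5. This contradicts Proposition 4.

Thus $\sigma:=\sigma_0$ equals $\sigma_1$ almost everywhere, and (c) follows by Fubini's theorem. By (5), $\sigma(\theta)$ lies in neither $W_j(\theta)$, which gives the formulas in (d). By Lemma 2, $\sigma$ has essential infimum $0$ and essential supremum $1$ on every nonempty open set. So it is continuous at no point. ∎

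**Proof of (e).** The measure $\mu$ is an interior lift, and it is ergodic as a factor of $\nu$. Any ergodic lift other than $\mu_0,\mu_1$ is interior. By recurrence, its typical points do not converge to the boundary, so by (d) it is carried by the graph of $\sigma$. Hence it equals $\mu$. ∎

**Proof of the first two claims of (f).** Proposition 4 gives $\chi(\mu)>0$.

Choose measures $\nu_n\to\nu$ on periodic orbits of points $\theta_n$, with periods $k_n$. For large $n$, both exponents $\chi(\nu_n\times\delta_j)$ are negative. Then $\varphi^{k_n}_{\theta_n}$ has derivative less than $1$ at both endpoints, so it has a fixed point in $(0,1)$. Let $\eta_n$ be the measure on the resulting interior periodic orbit.

By Lemma 5, $\int\Psi\,d\eta_n=0$. Every accumulation point of $(\eta_n)$ is therefore a lift with zero integral of $\Psi$, hence an interior lift. By (e) and ergodic decomposition, it equals $\mu$. ∎

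## 5. Full support

Assume that $\ell$ is Hölder, and let $S=\operatorname{supp}\mu$. By Lemma 2, $K^{-1}S=S$ and $\partial M\subset S$. The function $A(\theta,t)=\log(\varphi_\theta(t)/t)$ is Hölder on $M$, say with exponent $\alpha'$. Put $a(\theta)=A(\theta,0)=\ell(\theta,0)$, so that $a(p)<0<a(q)$.

We borrow two ideas from [GS]: these opposite signs obstruct a cohomological equation, and $\varphi_p$ can be linearized. We apply both directly to $S$.

Let $\mathbb S=\mathbb R/a(p)\mathbb Z$. Let $Z\subset\mathbb T^d\times\mathbb S$ be the set of limits of sequences $(\theta_i,\log t_i \bmod a(p))$ with $(\theta_i,t_i)\in S$ and $0<t_i\to0$. The set $Z$ is closed. Every fibre $Z_\theta$ is nonempty, because $(\theta,0)\in S$ and $\mu$ is interior. Since $K$ is a local homeomorphism and $K^{-1}S=S$,
$$Z_{E\theta}=Z_\theta+a(\theta).\tag{6}$$

*Step 1: $Z_p=\mathbb S$.* If a closed set $Y\subset\mathbb S$ contains a translate $Y+v$, then $Y=Y+v$, because $-v$ is a limit of positive multiples of $v$.

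Iterated preimages are dense and $Z$ is closed, so (6) shows that each fibre of $Z$ contains a translate of every other. By the preceding remark, all fibres are translates of $Z_p$.

Suppose $Z_p\ne\mathbb S$. The real translations that preserve $Z_p$ then form a group $\tau\mathbb Z$ with $\tau>0$. The equation $Z_\theta=Z_p+u(\theta)$ defines a map $u:\mathbb T^d\to\mathbb R/\tau\mathbb Z$. This map is continuous: if $\theta_i\to\theta$ and $u(\theta_i)\to v$, then $Z_p+v\subset Z_p+u(\theta)$, so $v=u(\theta)$. By (6),
$$u\circ E-u=a\pmod\tau.$$
Since $a$ is real-valued and continuous, $u\circ E$ is homotopic to $u$. By (E3), $u$ lifts to a continuous function $\tilde u:\mathbb T^d\to\mathbb R$. The continuous function $\tilde u\circ E-\tilde u-a$ takes values in $\tau\mathbb Z$, so it is constant. Evaluating at $p$ and $q$ gives $a(p)=a(q)$, a contradiction.

*Step 2: $\{p\}\times I\subset S$.* Fix $0<b'<b<1$, and take $V,\rho,h$ as in (2). For $\theta\in V$ and $0<t\le b$, put
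$$H_n(\theta,t):=\log\varphi^n_{h^n\theta}(t)-na(p)=\log t+\sum_{k<n}\Big[A\big(h^{n-k}\theta,\varphi^k_{h^n\theta}(t)\big)-A(p,0)\Big].$$
Replacing the first argument $h^{n-k}\theta$ by $p$ changes the sum by $O(\operatorname{dist}(\theta,p)^{\alpha'})$, uniformly in $n$. After this replacement, the $k$-th term is $O(\rho^{\alpha'k})$ by (2). So by dominated convergence, as $n\to\infty$ and $\theta\to p$,
$$H_n(\theta,t)\to H(t):=\log t+\sum_{k\ge0}\big[A(p,\varphi_p^k(t))-A(p,0)\big].$$

Here $e^{H}=\lim_n e^{-na(p)}\varphi_p^n$ is Koenigs' linearizing coordinate. The derivative of $e^{-na(p)}\varphi_p^n$ is $\exp\sum_{k<n}[\ell(p,\varphi_p^k(t))-\ell(p,0)]$. By (2) and Hölder continuity, it is bounded below on $[0,b]$ by a positive constant independent of $n$. Hence $H$ is strictly increasing.

Choose $y$ with $H(b')<y<H(b)$. By Step 1, there are points $(\theta_i,t_i)\in S$ and integers $n_i\to\infty$ such that $\theta_i\to p$ and $\log t_i-n_ia(p)\to y$. For large $i$ it follows that
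$$\varphi^{n_i}_{h^{n_i}\theta_i}(b')<t_i<\varphi^{n_i}_{h^{n_i}\theta_i}(b).$$
So $(\theta_i,t_i)$ has a $K^{n_i}$-preimage in $\{h^{n_i}\theta_i\}\times[b',b]$, and this preimage lies in $S$. Passing to a limit, $S$ meets $\{p\}\times[b',b]$. Since $b',b$ were arbitrary, $\{p\}\times I\subset S$.

Finally, $S$ contains the whole fibre over every iterated preimage of $p$. These fibres are dense, so $S=M$. This completes the proof of the Theorem. ∎

## 6. Consequences

**Corollary.** *Let $f:\mathbb T^d\to\mathbb R$ be Hölder, and let $\nu$ be its equilibrium state for $E$. Assume* (H1), (H2) *and $\chi(\mu_0),\chi(\mu_1)<0$. Then the ergodic equilibrium states of $K$ for $(\theta,t)\mapsto f(\theta)$ are exactly $\mu_0,\mu_1,\mu$. For $f=0$, they are the ergodic measures of maximal entropy.*

*Proof.* By Ruelle's theorem, $\nu$ is unique, is ergodic and has a Hölder Jacobian [VO, Ch. 12].

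An $(n,\varepsilon)$-separated subset of a fibre has at most $1+n/\varepsilon$ points, since by monotonicity each time separates at most $1/\varepsilon$ consecutive pairs. So all fibres have zero topological entropy. Let $\pi:M\to\mathbb T^d$ be the projection. The Ledrappier–Walters formula [LW] states that, for every $E$-invariant probability $\nu'$,
$$\sup_{\pi_*\eta=\nu'}h_\eta(K)=h_{\nu'}(E)+\int h_{\rm top}(K,\pi^{-1}\theta)\,d\nu'(\theta).$$
Thus $h_\eta(K)=h_{\pi_*\eta}(E)$ for every $K$-invariant $\eta$. The equilibrium states are therefore the lifts of $\nu$, and (e) applies. ∎

**Maps that are not skew products.** Let $F$ be a $C^1$ local diffeomorphism of $M$ that preserves both boundary tori and restricts to $E$ on the bottom one. Suppose $F$ has an invariant foliation with leaves $t\mapsto\Lambda(\theta,t)=(\Gamma(\theta,t),t)$, where $\Lambda$ is a Hölder homeomorphism, $\Gamma(\theta,0)=\theta$, and $\partial_t\Gamma$ is continuous.

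Then $\Lambda^{-1}F\Lambda$ is a skew product whose fibre map is the second coordinate of $F\circ\Lambda$, so it satisfies (H1). Its central exponents are those of $F$ along the leaves, because arc length on leaves is uniformly comparable to $dt$. If (H2) and the hypotheses on $\nu$ hold, the Theorem therefore transfers to $F$, with reference measure $\Lambda_*m$. In particular, the interior measure has strictly positive central exponent. For such fibred maps, [NRV, §6] obtains only a nonnegative exponent.

## 7. Why a hypothesis on the Jacobian is needed

This section is not used in the proof. Let $E\theta=6\theta \bmod 1$ and $\varphi_\theta(t)=t+\frac1{32}t(1-t)g(\theta,t)$, where
$$g=-1\ \text{ for }\theta\in[0,\tfrac16],\qquad g=1\ \text{ for }\theta\in[\tfrac26,\tfrac36],\qquad g=-\cos3\pi t\ \text{ for }\theta\in[\tfrac46,\tfrac56].$$
Interpolate with a smooth partition of unity in $\theta$. Then $|\varphi_\theta'-1|<1/8$, and $K$ is a smooth Kan-like map in the sense of [NRV], including [K2], with $p=0$ and $q=2/5$.

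Over the fixed point $4/5$, the points $0$, $\frac12$ and $1$ are all hyperbolic sinks. So $\nu=\delta_{4/5}$ has negative boundary exponents and a third ergodic lift with negative exponent.

We now show that full support does not suffice in (b). List all finite words in the base-$6$ digits as $u_1,u_2,\dots$. Let $w_0$ be the single digit $4$. For $i\ge1$, let $w_i$ be $u_i$ followed by $n_i$ copies of the digit $2$, where $n_i$ is chosen so that
$$\varphi_q^{n_i}\big(\varphi_p^{|u_i|}(\tfrac12)\big)\ge\tfrac12.$$
Since $\varphi_\theta\ge\varphi_p$ for all $\theta$, we have $\varphi_\theta^{|v|}(\frac12)\ge\frac12$ whenever the expansion of $\theta$ begins with a suffix $v$ of some $w_i$.

Concatenate independently chosen words, taking $w_i$ with probability $\rho_i>0$, where $\sum_{i\ge1}\rho_i|w_i|$ is small. Let $\nu$ be the law of the stationary version of this digit sequence. It is a factor of a finite-measure tower over a Bernoulli shift, so it is ergodic. It has full support, because every word occurs. It gives mass close to $1$ to $[\frac46,\frac56]$, so both boundary exponents are negative.

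For $\nu$-a.e. $\theta$ and every $t\ge\frac12$, we have $\varphi^n_\theta(t)\ge\frac12$ at the end of each word. These times have positive density. Hence $m(\mathcal B(\mu_0)\cap\{t>\frac12\})=0$, and the basins are not intermingled.
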